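# Exactness of the local density approximation for a trapped two-dimensional Fermi gas in the BEC-BCS crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local density approximation (LDA) becomes exact for a large trapped two-dimensional Fermi gas with zero-range interactions, at any interaction strength, temperature and spin polarization. The density averaged over any square that is large compared with $1/k_F$ and small compared with the cloud agrees with that of the uniform gas at the local chemical potential. For a balanced gas of $N$ atoms in a harmonic trap at fixed $\ln(k_Fa_{2D})$, the error of the LDA in Fermi units is at most of order $N^{-1/3}$ for the free energy per atom. It is at most of order $N^{-1/6}$ for the cloud size and the ground-state contact. No property of the equation of state is assumed.

## I. Introduction

Ultracold Fermi gases can be confined to two dimensions (2D) [1] and tuned from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of dimers. When the atoms are held in a trap, theory and experiment are usually connected by the local density approximation (LDA). Orel *et al.* [2] combined it with the Monte Carlo equation of state of Ref. [3] to predict the density distribution, cloud size and Tan's contact at zero temperature. The equation of state has since been computed more accurately [4] and extracted from measured profiles [5]. In these comparisons the LDA is an assumption: the cloud is regarded as a set of independent uniform units whose surface energy is neglected [2].

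Mathematical justifications exist for other systems. Marchioro and Presutti treated ordinary pair potentials in slowly varying fields [6]. Quantitative density-functional versions are known for Coulomb [7] and smooth short-range [8] interactions. Thomas-Fermi limits have been proved for mean-field and dilute repulsive fermions [9]. Closest to the present problem, Gamet obtained such a limit for attractive 2D fermions, with an attraction of limited strength whose range exceeds the interparticle spacing [10]. For zero-range interactions, the 2D Hamiltonian was constructed in Ref. [11]. Goto has recently proved its stability, as well as the existence of the thermodynamic limit in three dimensions [12].

To our knowledge, the LDA has not been established for the zero-range gas. There is no small coupling when $\eta=\ln(k_Fa_{2D})$ is of order one. Moreover, the kinetic and interaction energies are separately infinite, so the interaction between neighboring units cannot simply be dropped.

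In this work, we divide the gas into units by a rule that never separates a close pair, and show that the cost is a surface energy. This leads to three results:

1. The LDA holds locally, at every point of a general trap, Eq. (21).
2. The grand potential agrees with the LDA up to a power of the trap curvature, Eq. (24).
3. In a harmonic trap, the free energy, density distribution, cloud size and contact converge to their LDA values at explicit rates, Eqs. (26)–(28) and (31).

Several tools are borrowed. We write the energy in a ground-state representation [13] with a nearest-neighbor cutoff in the spirit of Dyson [14]. Our short-distance bound extends free-fermion inequalities of Dyson and Lenard and of Lieb and Yau [15]. We also use localization in Fock space with averaging over grids [16], Widman's hole-filling iteration [17], and variation of the external potential [18]. Local comparison arguments of a similar kind are known for classical systems [19].

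Section II defines the model and bounds the surface energy of the uniform gas. General traps are treated in Sec. III and harmonic traps in Sec. IV. Section V concerns the contact, and Sec. VI gives conclusions and limitations.

## II. Zero-range model and the 2D uniform Fermi gas

### A. Hamiltonian

We set $\hbar=2m=k_B=1$. Two atoms of unlike spin form a dimer with wave function $u(r)=K_0(\kappa r)$ and energy $\epsilon_B=-2\kappa^2$, where $\kappa=2e^{-\gamma}/a_{2D}$ and $\gamma$ is Euler's constant. The function $h=-u'/u$ behaves as $1/(r|\ln\kappa r|)$ at small $r$ and tends to $\kappa$ at large $r$. Hence, for every $\lambda>0$,

$$h(r)\le\frac{\lambda}{r}+C_\lambda\kappa,\qquad \int_{r<s}h^2\,d^2r\to0\quad\text{as }\kappa s\to0. \tag{1}$$

Throughout, $C$ and $c$ denote positive numerical constants. We let $k$ be any wave number with $k^2\ge\max(|\epsilon_B|,T)$, where $T\ge0$ is the temperature, and put $w=1/k$.

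Let $\delta_i$ be the distance from atom $i$ to the nearest atom of the same spin, or $\infty$ if there is none. For a region $\Lambda$, define

$$W=\sum_i\delta_i^{-2},\qquad M(\Lambda)=\sum_{\mathbf r_i\in\Lambda}\left(k^2+\delta_i^{-2}\right),\qquad M=M(\mathbb R^2). \tag{2}$$

Let $\theta(t)$ equal 1 for $t\le1/4$, vanish for $t\ge1/2$, and be linear in between. For an unlike pair $(ij)$, set $d_{ij}=\min(\delta_i,\delta_j)$ and $\theta_{ij}=\theta(r_{ij}/d_{ij})$. The pairs with $\theta_{ij}>0$ are disjoint, because two partners $j,l$ of one atom would satisfy $r_{jl}<(\delta_j+\delta_l)/2\le r_{jl}$.

With $\nabla$ the gradient in all $2N$ coordinates, define

$$\mathbf A=\sum_{(ij)}\theta_{ij}\nabla\ln u(r_{ij}),\qquad \mathbf D=\nabla-\mathbf A. \tag{3}$$

A subscript $i$ denotes the two components belonging to atom $i$. The Hamiltonian $H$ is defined by the quadratic form

$$\langle\psi|H|\psi\rangle=\int\left[|\nabla\psi|^2-\nabla\cdot(\mathbf A|\psi|^2)\right]=\int\left[|\mathbf D\psi|^2-U|\psi|^2\right]. \tag{4}$$

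Derivatives are taken where no two atoms coincide. The form domain consists of all $\psi\in L^2$ that are antisymmetric within each spin component and have $\mathbf D\psi\in L^2$. Since the pairs are disjoint, $U=\nabla\cdot\mathbf A+|\mathbf A|^2$ is

$$U=\sum_{(ij)}\left[2\kappa^2\theta_{ij}-2\theta_{ij}(1-\theta_{ij})h^2-h\,\nabla\theta_{ij}\cdot\nabla r_{ij}\right], \tag{5}$$

with $h=h(r_{ij})$. The last two terms vanish unless $d_{ij}/4\le r_{ij}\le d_{ij}/2$, and $|\nabla\theta_{ij}|\le C/d_{ij}$. Equation (1) therefore gives, for every $\lambda>0$,

$$|U|\le\lambda W+C_\lambda\kappa^2N. \tag{6}$$

We check below that Eq. (4) describes the usual Bethe-Peierls model.

### B. Short-distance bound

*Every normalized $\psi$ in the form domain satisfies*

$$\langle W\rangle\le C\|\mathbf D\psi\|^2+C\kappa^2N. \tag{7}$$

To prove this, call atom $i$ crowded if $\delta_i<\infty$ and the disc of radius $7\delta_i$ around it contains more than $J$ atoms. At least $J$ of these atoms $j$ have a like-spin atom in the same disc, and hence $\delta_j\le14\delta_i$. Therefore

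$$J\sum_{i\ \rm crowded}\delta_i^{-2}\le\sum_j\ \sum_{i:\ r_{ij}\le7\delta_i,\ \delta_i\ge\delta_j/14}\delta_i^{-2}\le C\sum_j\delta_j^{-2}.$$

The last step holds because like-spin atoms with $t\le\delta_i<2t$ are at least $t$ apart, so only a bounded number lie within $14t$ of atom $j$. We fix the integer $J\ge2C$. In every configuration, the uncrowded atoms then contribute at least half of $W$.

Next take two like-spin atoms $i,l$ in a disc $\mathcal B$ with center $\mathbf z$ and radius $s$. Freeze the other atoms, and suppose that the concentric disc of radius $3s$ contains at most $J$ atoms. Let $\Pi_i$ denote averaging over $\mathbf r_i\in\mathcal B$. Antisymmetry gives $\Pi_i\Pi_l\psi=0$, so on $\mathcal B\times\mathcal B$,

$$\|\psi\|^2\le\|(1-\Pi_i)\psi\|^2+\|(1-\Pi_l)\psi\|^2=2\|(1-\Pi_i)\psi\|^2.$$

In the variable $\mathbf r_i$ we use the 2D Sobolev-Poincaré inequality $\|(1-\Pi_i)\psi\|_{L^2}\le C\|\nabla_i\psi\|_{L^1}$, which is unaffected by finitely many excluded points. Writing $\nabla_i=\mathbf D_i+\mathbf A_i$ and applying the Cauchy-Schwarz inequality gives

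$$\int_{\mathcal B}|(1-\Pi_i)\psi|^2\le C\int_{\mathcal B}\frac1{r_{il}}\int_{\mathcal B}r_{il}|\mathbf D_i\psi|^2+C\int_{\mathcal B}|\mathbf A_i|^2\int_{\mathcal B}|\psi|^2 .$$

Here $\int_{\mathcal B}r_{il}^{-1}\le2\pi s$. A partner of atom $i$ lies within $\delta_i/2<s$ of it, so $\int_{\mathcal B}|\mathbf A_i|^2\le J\int_{r<s}h^2$. By Eq. (1), the last term can be absorbed when $s\le s_0=c/\kappa$. For such $s$,

$$\int_{\mathcal B\times\mathcal B}|\psi|^2\le Cs\int_{\mathcal B\times\mathcal B}r_{il}|\mathbf D_i\psi|^2. \tag{8}$$

We integrate Eq. (8) over the allowed positions of the other atoms, and over $\mathbf z$ and $s\le s_0$ with measure $s^{-5}ds\,d^2z$. We then sum over $i$ and $l$.

On the right, each pair receives a weight at most $\pi r_{il}\int_{r_{il}/2}^\infty s^{-2}ds=2\pi$. Only the $J$ atoms $l$ nearest to $i$ can occur. The total is thus at most $C\|\mathbf D\psi\|^2$.

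On the left, let $i$ be uncrowded with $2\delta_i\le s_0$, and let $l$ be its nearest like-spin neighbor. Every disc with $\delta_i\le s\le2\delta_i$ and center within $\delta_i/2$ of their midpoint is allowed. These discs give a weight at least $c\delta_i^{-2}$. The remaining uncrowded atoms have $\delta_i^{-2}\le C\kappa^2$, and Eq. (7) follows.

Equations (6) and (7) show that the form (4) is closed and that

$$\langle H\rangle\ge\tfrac12\|\mathbf D\psi\|^2-C\kappa^2N.$$

A sharper stability constant is given in Ref. [12]. What we need is the additional control of $W$.

Call $\psi$ regular if its support is bounded and $W$ is bounded there. Regular functions are dense in the form domain. Indeed, one may multiply $\psi$ by a spatial cutoff and by $\theta(W/W_0)$, whose squared gradient is at most $C_NW\,1_{W\ge W_0/4}$, and let $W_0\to\infty$.

For regular $\psi$ we shall use

$$\int\nabla\cdot(\mathbf G|\psi|^2)=0. \tag{9}$$

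This holds if, on the support of $\psi$, each $\mathbf G_i$ is bounded, Lipschitz, and zero whenever atom $i$ is within some fixed distance of an unlike atom. The integral over $\mathbf r_i$ then meets no singularity.

We can now identify the model. Let $\psi$ be supported near a configuration in which only disjoint unlike pairs coincide. Write $\psi=\phi\prod u(r_{ij})$, with the product over these pairs. The form (4) becomes $\int|\nabla\phi|^2\prod u^2$ plus $\epsilon_B\|\psi\|^2$ for each pair. For smooth $\phi$ this equals $\int\psi^*(-\nabla^2\psi)$, and $\psi$ obeys the Bethe-Peierls condition $\psi\propto\ln(r_{ij}/a_{2D})$. Smooth $\phi$ are dense, since the logarithmic weight is locally of Muckenhoupt class $A_2$. Thus $H$ is the Friedrichs realization of the zero-range model and does not depend on the cutoff $\theta$.

### C. Free-energy bound

A state $\Gamma$ is a density matrix on Fock space that commutes with both atom numbers and has finite energy, mean atom number and entropy $S$. Its spin densities are $n_\sigma$, and $n=n_\uparrow+n_\downarrow$. We write $\mathcal F[\Gamma]=\langle H\rangle-TS$.

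*For every function $v(\mathbf r)$ that is bounded above,*

$$\mathcal F[\Gamma]-\int v\,n\ \ge\ c\langle M\rangle-Ck^4\int e^{v/k^2}. \tag{10}$$

*If $\Gamma$ is confined to a region, the last integral may be restricted to that region.*

To bound the entropy we need some control of momenta, although $\langle\mathbf p_i^2\rangle$ is infinite. Take $\mathbf G=\sum_{(ij)}\theta_{ij}\,g(r_{ij})\nabla r_{ij}$, where $g$ is smooth, vanishes near zero and increases to 1. Then $|\mathbf G|^2\le N$. Using $g'\ge0$ and Eq. (1) with $\lambda=1/4$,

$$\begin{aligned}\nabla\cdot\mathbf G+2\mathbf G\cdot\mathbf A&=\sum_{(ij)}\left[2\theta_{ij}\Big(\frac g{r_{ij}}+g'\Big)-4\theta_{ij}^2gh+g\nabla\theta_{ij}\cdot\nabla r_{ij}\right]\\&\ge\sum_{(ij)}\frac{\theta_{ij}\,g}{r_{ij}}-C\sum_i\left(\kappa+\delta_i^{-1}\right).\end{aligned}$$

For normalized regular $\psi$, Eq. (9) shows that the left side has expectation $-2\,\mathrm{Re}\int\psi^*\mathbf G\cdot\mathbf D\psi$. Letting $g\uparrow1$ and using Eq. (1) again, we obtain

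$$k\sum_i\int|\psi||\nabla_i\psi|\le k\sum_i\int\left(|\psi||\mathbf D_i\psi|+|\mathbf A_i||\psi|^2\right)\le C\|\mathbf D\psi\|^2+C\langle M\rangle. \tag{11}$$

Let $\psi_{\mathbf z}$ be $\psi$ with $\mathbf r_i$ shifted by $\mathbf z$. The inequality $|a-b|^2\le2\big||a|a-|b|b\big|$ for complex numbers gives $\|\psi_{\mathbf z}-\psi\|^2\le4|\mathbf z|\int|\psi||\nabla_i\psi|$. We insert this for $|\mathbf z|<w$, and the trivial bound 4 otherwise, into

$$\langle|\mathbf p_i|^{1/2}\rangle=c\int\|\psi_{\mathbf z}-\psi\|^2\,|\mathbf z|^{-5/2}\,d^2z .$$

It follows that $k^{3/2}\langle|\mathbf p_i|^{1/2}\rangle\le Ck^2+Ck\int|\psi||\nabla_i\psi|$. Combining this with Eqs. (6), (7) and (11),

$$H\ge cM+\sum_i\left(c\,k^{3/2}|\mathbf p_i|^{1/2}-Ck^2\right). \tag{12}$$

Since $S\ge0$, we may raise the temperature to $k^2$ for a lower bound. Free fermions with one-body energy $e_1=ck^{3/2}|\mathbf p|^{1/2}-Ck^2-v$ have grand potential at least $-2k^2\,\mathrm{Tr}\,e^{-e_1/k^2}$. The Golden-Thompson inequality bounds this trace by $Ck^2\int e^{v/k^2}$, which proves Eq. (10). For a confined state, let $v\to-\infty$ outside the region.

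### D. Dividing the gas into independent units

Divide the plane into cells $\Lambda_\alpha$, either the squares of a grid or one square and its complement. Let $\Sigma$ be the set of points within $w$ of a cell wall. Fix a smooth real radial function $\zeta$, supported in a disc of radius $w/4$, with $\int\zeta^2=1$ and $\int|\nabla\zeta|^2=Ck^2$. Put $\varphi_\alpha=(1_{\Lambda_\alpha}*\zeta^2)^{1/2}$. Then $\sum_\alpha\varphi_\alpha^2=1$, and the Cauchy-Schwarz inequality gives $\sum_\alpha|\nabla\varphi_\alpha|^2\le Ck^2\,1_\Sigma$.

*For every state $\Gamma$ there are states $\Gamma_\alpha$, confined to within $w/2$ of $\Lambda_\alpha$ and with densities $n_{\alpha\sigma}$, such that*

$$\sum_\alpha\mathcal F[\Gamma_\alpha]\le\mathcal F[\Gamma]+C\langle M(\Sigma)\rangle_\Gamma, \tag{13}$$

$$\sum_\alpha n_{\alpha\sigma}=n_\sigma,\qquad \langle N\rangle_{\Gamma_\alpha}=\int\varphi_\alpha^2\,n, \tag{14}$$

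$$\langle M(\Lambda_\alpha\setminus\Sigma)\rangle_\Gamma\le5\langle M\rangle_{\Gamma_\alpha}. \tag{15}$$

For a given configuration, we assign cell labels to the atoms by the following independent random choices.

1. Atom $i$ draws the label $\alpha$ with probability $\varphi_\alpha(\mathbf r_i)^2$.
2. Each unlike pair is bonded with probability $\sin^2(\pi b_{ij}/2)$, where $b_{ij}=\theta\big(r_{ij}/\min(d_{ij},w/2)\big)$. Bonded pairs are automatically disjoint.
3. Both atoms of a bonded pair adopt the draw of one of them, chosen by a fair coin. All other atoms keep their own draws.

An atom labelled $\alpha$ then lies within $w/2$ of $\Lambda_\alpha$. Let $\chi_{\boldsymbol\alpha}^2$ be the probability of the labelling $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_N)$, with $\chi_{\boldsymbol\alpha}\ge0$. We claim that

$$\sum_{\boldsymbol\alpha}|\nabla\chi_{\boldsymbol\alpha}|^2\le\sum_{i,\alpha}|\nabla\varphi_\alpha(\mathbf r_i)|^2+\frac{\pi^2}4\sum_{(ij):\,\mathbf r_i,\mathbf r_j\in\Sigma}|\nabla b_{ij}|^2\le CM(\Sigma). \tag{16}$$

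To see this, give each outcome of the random choices an amplitude equal to the square root of its probability. Then $\chi_{\boldsymbol\alpha}$ is the Euclidean norm of the amplitudes leading to $\boldsymbol\alpha$. Its squared gradient is therefore at most the sum of their squared gradients. Summed over all outcomes, this quantity is additive over independent choices, because the cross terms vanish by normalization.

A bond involving an atom outside $\Sigma$ cannot affect any label, so near the given configuration it may be omitted. This gives the first inequality. The second follows from $|\nabla b_{ij}|^2\le C(k^2+d_{ij}^{-2})$ and the disjointness of the pairs.

Since $\sum\chi_{\boldsymbol\alpha}^2=1$, we have the localization identity

$$\sum_{\boldsymbol\alpha}|\mathbf D(\chi_{\boldsymbol\alpha}\psi)|^2=|\mathbf D\psi|^2+|\psi|^2\sum_{\boldsymbol\alpha}|\nabla\chi_{\boldsymbol\alpha}|^2 .$$

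It remains to switch off the interaction between different labels. Let $\mathbf A'$ be the sum of the fields (3) built separately from the atoms of each label. Consider a pair with $r_{ij}<\frac14\min(d_{ij},w/2)$. It is bonded with certainty, so $\chi_{\boldsymbol\alpha}=0$ unless $\alpha_i=\alpha_j$. If the labels agree, removing the atoms with other labels can only increase $d_{ij}$. Then $\theta_{ij}=1$ in both fields, so $\mathbf A_i=\mathbf A_i'$ and $\mathbf A_j=\mathbf A_j'$.

For regular $\psi$, Eq. (9) therefore applies to $\mathbf G=\chi_{\boldsymbol\alpha}^2(\mathbf A-\mathbf A')$. By the first expression in Eq. (4), replacing $\mathbf A$ by $\mathbf A'$ leaves the energy of $\chi_{\boldsymbol\alpha}\psi$ exactly unchanged. The decoupled cells thus have total energy at most $\langle H\rangle+C\langle M(\Sigma)\rangle$. This extends to the whole form domain because the forms are closed.

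The map $\psi\mapsto(\chi_{\boldsymbol\alpha}\psi)_{\boldsymbol\alpha}$ is an isometry. Its image is antisymmetric under joint exchange of the positions and labels of like-spin atoms, so it lies in the tensor product of the Fock spaces of the cells. We apply this map to $\Gamma$ and let $\Gamma_\alpha$ be the reduced states. Subadditivity gives $S(\Gamma)\le\sum_\alpha S(\Gamma_\alpha)$, which proves Eq. (13).

Equation (14) holds because no atom is moved and the fair coin preserves the expected number of atoms with each label. Finally, an atom in $\Lambda_\alpha\setminus\Sigma$ has the label $\alpha$, as do all atoms within $w/2$ of it. Either its $\delta_i$ is unchanged or $\delta_i^{-2}\le4k^2$, which proves Eq. (15).

*Conversely, states confined to regions a positive distance apart can be joined, and their free energies and densities add.* For their antisymmetrized product the labels are fixed by the positions, and the same replacement of $\mathbf A$ by $\mathbf A'$ applies.

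### E. Equation of state and surface energy

Let $\boldsymbol\nu=(\nu_\uparrow,\nu_\downarrow)$ be chemical potentials, $\bar\nu=\max_\sigma\nu_\sigma$, and $\mathbf N$ the pair of mean atom numbers. Let $\Omega_L(\boldsymbol\nu)$ be the minimum of $\mathcal F-\boldsymbol\nu\cdot\mathbf N$ over states confined to a square of side $L$. The vacuum gives $\Omega_L\le0$.

Joining copies of a square, with arbitrarily small gaps, shows that $-\Omega_L/L^2$ converges to its supremum as $L\to\infty$. This limit is the pressure $P(\boldsymbol\nu)$, a convex and nondecreasing function. Equation (10) gives

$$0\le P\le Ck^4e^{\bar\nu/k^2},\qquad \langle M\rangle\le Ck^4L^2e^{\bar\nu/k^2}\ \text{ in the minimizing state}. \tag{17}$$

*The finite-size correction is at most of surface order:*

$$0\le\Omega_L(\boldsymbol\nu)+L^2P(\boldsymbol\nu)\le Ck^3L\,e^{\bar\nu/k^2}. \tag{18}$$

Only the upper bound remains to be shown. Divide the minimizer in a large square of side $L'$ by a randomly shifted grid of spacing $\ell\ge w$. A given point lies in $\Sigma$ with probability at most $4w/\ell$, and at most $(L'/\ell+C)^2$ cells are occupied. Equations (13), (14) and (17) give

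$$(L'/\ell+C)^2\,\Omega_{\ell+w}\le\Omega_{L'}+C(w/\ell)\,k^4L'^2e^{\bar\nu/k^2}.$$

Letting $L'\to\infty$ and using Eq. (17) proves Eq. (18) for $L=\ell+w\ge2w$. For smaller $L$ it follows from $\Omega_L\le0$.

## III. A 2D strongly interacting Fermi gas in general traps

Let $V\ge0$ be continuous and grow at least as a positive power of $\rho=|\mathbf r|$ at infinity. The local chemical potentials are $\mu_\sigma(\mathbf r)=\mu_\sigma-V(\mathbf r)$. From now on we also require $k^2\ge\mu_\uparrow,\mu_\downarrow$. An equilibrium state minimizes

$$\mathcal G[\Gamma]=\mathcal F[\Gamma]-\sum_\sigma\int\mu_\sigma(\mathbf r)\,n_\sigma(\mathbf r)\,d^2r, \tag{19}$$

and the minimum is the grand potential $\Omega$. By Eq. (10), the partition function is finite at every positive temperature. Gibbs states and ground states therefore exist, and they have finite $\langle M\rangle$ and trap energy. Degenerate ground states are allowed.

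### A. Density distribution

Choose $\mathbf e=(1,1)$ for the total density, or $\mathbf e=(1,0)$ or $(0,1)$ for one spin component. The corresponding density of the uniform gas is $n_{\rm u}(\boldsymbol\nu)=\frac{d}{ds}P(\boldsymbol\nu+s\mathbf e)|_{s=0}$. At a first-order transition, either one-sided derivative may be used.

Let $\Lambda_L$ be the square of side $L$ centered at $\mathbf r$, and let $\bar n$ be the average of the exact density $\sum_\sigma e_\sigma n_\sigma$ over it. Define

$$\varepsilon^2=\frac1{kL}+\frac1{k^2}\max_{\mathbf r'\in\Lambda_{2L}}|V(\mathbf r')-V(\mathbf r)|. \tag{20}$$

*For every equilibrium state, every point $\mathbf r$ and every $L$ with $\varepsilon\le1/2$,*

$$n_{\rm u}\big(\boldsymbol\mu(\mathbf r)-\varepsilon k^2\mathbf e\big)-C\varepsilon k^2\ \le\ \bar n\ \le\ n_{\rm u}\big(\boldsymbol\mu(\mathbf r)+\varepsilon k^2\mathbf e\big)+C\varepsilon k^2. \tag{21}$$

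The constant is independent of the interaction strength, temperature, polarization and trap. The shift of the chemical potential allows for density jumps at phase boundaries.

For the proof, divide the equilibrium state $\Gamma$ along the boundary of $\Lambda_L$, for any $L>2w$. This gives a state $\Gamma_1$ inside $\Lambda_{L+w}$ and a state $\Gamma_2$ outside $\Lambda_{L-w}$. Any state $\Gamma'$ in $\Lambda_{L-2w}$ can be joined to $\Gamma_2$, so minimality implies $\mathcal G[\Gamma]\le\mathcal G[\Gamma']+\mathcal G[\Gamma_2]$. When this is combined with Eqs. (13) and (14), the exterior cancels:

$$\mathcal G[\Gamma_1]\le\mathcal G[\Gamma']+C\langle M(\Sigma)\rangle_\Gamma. \tag{22}$$

We first use Eq. (22) to bound its own error term. Put $\mathcal M(\ell)=\langle M(\Lambda_\ell)\rangle_\Gamma$, take $L=\ell+2w$, and let $\Gamma'$ be the vacuum. Equation (10) with $v=k^2$ and Eq. (15) bound $\mathcal G[\Gamma_1]$ from below, giving

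$$c\,\mathcal M(\ell)\le C\left[\mathcal M(\ell+4w)-\mathcal M(\ell)\right]+Ck^4(\ell+w)^2 .$$

Hence $\mathcal M(\ell)\le\vartheta\,\mathcal M(\ell+4w)+Ck^4(\ell+w)^2$, with a numerical constant $\vartheta<1$. Since $\mathcal M(\infty)$ is finite, iteration yields $\mathcal M(\ell)\le Ck^4(\ell+w)^2$. This holds for every center. Covering $\Sigma$ by at most $CL/w$ squares of side $w$, we obtain

$$\langle M(\Lambda_{2L})\rangle_\Gamma\le Ck^4L^2,\qquad\langle M(\Sigma)\rangle_\Gamma\le Ck^3L. \tag{23}$$

Now put $\boldsymbol\nu=\boldsymbol\mu(\mathbf r)$, and let $\Gamma'$ be the minimizer defining $\Omega_{L-2w}(\boldsymbol\nu)$. By Eqs. (17) and (23), both $\Gamma'$ and $\Gamma_1$ have mean atom number at most $Ck^2L^2$. Replacing $V$ by $V(\mathbf r)$ therefore changes each side of Eq. (22) by at most $C\varepsilon^2k^4L^2$. With Eq. (18),

$$\mathcal F[\Gamma_1]-\boldsymbol\nu\cdot\mathbf N_1\le-L^2P(\boldsymbol\nu)+C\varepsilon^2k^4L^2,$$

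where $\mathbf N_1$ denotes the mean atom numbers of $\Gamma_1$. On the other hand, for $s=\pm\varepsilon k^2$, Eq. (18) gives

$$\mathcal F[\Gamma_1]-(\boldsymbol\nu+s\mathbf e)\cdot\mathbf N_1\ge-(L+w)^2P(\boldsymbol\nu+s\mathbf e).$$

Subtracting, and using Eq. (17) and the convexity of $P$,

$$s\,\frac{\mathbf e\cdot\mathbf N_1}{L^2}\le P(\boldsymbol\nu+s\mathbf e)-P(\boldsymbol\nu)+C\varepsilon^2k^4\le s\,n_{\rm u}(\boldsymbol\nu+s\mathbf e)+C\varepsilon^2k^4 .$$

Finally, Eqs. (14) and (23) give $|\mathbf e\cdot\mathbf N_1-L^2\bar n|\le\int_\Sigma n\le CkL$. The two signs of $s$ yield the two sides of Eq. (21).

### B. Grand potential

*Suppose also that $V$ is twice continuously differentiable, with Hessian bounded in norm by $\omega^2$, where $\omega\le k^2$. Then*

$$\left|\Omega+\int P\big(\boldsymbol\mu(\mathbf r)\big)\,d^2r\right|\le C\left(\frac\omega{k^2}\right)^{2/3}k^4\int e^{-V/k^2}d^2r. \tag{24}$$

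Write the right side as $C\tau Z$, with $\tau=(\omega/k^2)^{2/3}$. We use a randomly shifted grid of spacing $L=2w/\tau$, so that $\omega^2L^2=4\tau k^2$. The cell centers are $\mathbf c_\alpha$, and an overline denotes the average over the shift. This average turns $L^2\sum_\alpha$ into an integral over the plane.

For the upper bound, place in each cell a minimizer for $\Omega_{L-w}(\boldsymbol\mu(\mathbf c_\alpha))$ whose density is symmetric under inversion about $\mathbf c_\alpha$. The linear term in the Taylor expansion of $V$ then drops out. By Eqs. (17) and (18), the cell contributes to $\mathcal G$ at most

$$-L^2P\big(\boldsymbol\mu(\mathbf c_\alpha)\big)+C\tau k^4L^2e^{-V(\mathbf c_\alpha)/k^2}.$$

We join finitely many cells, let their number tend to infinity, and average over the shift. This gives $\Omega\le-\int P+C\tau Z$.

For the lower bound, divide the equilibrium state along the grid. Equation (10) with $v=k^2-V$, together with $\Omega\le0$, gives $\langle M\rangle\le CZ$. The averaged error in Eq. (13) is thus at most $C\tau Z$.

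The quantity $\overline{\sum_\alpha\varphi_\alpha(\mathbf r)^2V(\mathbf c_\alpha)}$ is an average of $V$ over a distribution that is symmetric about $\mathbf r$ and has radius at most $L$. It differs from $V(\mathbf r)$ by at most $\omega^2L^2$. By Eq. (14), replacing $V$ by $V(\mathbf c_\alpha)$ in each $\Gamma_\alpha$ therefore costs on average at most $\omega^2L^2\langle N\rangle\le C\tau Z$. Hence

$$\Omega\ge\overline{\sum_\alpha\Omega_{L+w}\big(\boldsymbol\mu(\mathbf c_\alpha)\big)}-C\tau Z\ge-\Big(1+\frac wL\Big)^2\int P-C\tau Z .$$

Since $\int P\le CZ$, this completes the proof of Eq. (24).

## IV. Comparison between exact and LDA results in a harmonic trap

### A. Energy, density distribution and cloud size

We now consider the balanced gas of Ref. [2], with $V=\omega^2\rho^2/4$ and $\mu_\uparrow=\mu_\downarrow=\mu$. The Fermi energy is $E_F=k_F^2=\sqrt N\omega$, and the Thomas-Fermi radius is $\rho_{TF}=2k_F/\omega$. We choose the unit of length so that $E_F=1$. Then $V=\rho^2/\rho_{TF}^2$ and $d^2r=4\pi N\,dV$.

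Write $P(\mu)=P(\mu,\mu)$. The LDA grand potential is $-NR(\mu)$, and normalization fixes the LDA chemical potential $\mu_0$:

$$R(\mu)=4\pi\int_{-\infty}^\mu P(\nu)\,d\nu,\qquad4\pi P(\mu_0)=1,\qquad n_{\rm LDA}=P'(\mu_0-V). \tag{25}$$

*Suppose that $|\epsilon_B|,T\le BE_F$. Consider either an equilibrium state with mean atom number $N$ or, at $T=0$, any ground state with exactly $N/2$ atoms of each spin. Let $F$ be its free energy, including the trap energy. Then, for large $N$,*

$$\frac F{NE_F}=\mu_0-R(\mu_0)+O(N^{-1/3}), \tag{26}$$

$$\frac1N\int f(\mathbf r/\rho_{TF})\,(n-n_{\rm LDA})\,d^2r=O(N^{-1/6}), \tag{27}$$

$$\frac{\langle\rho^2\rangle}{\rho_{TF}^2}=R(\mu_0)+O(N^{-1/6}). \tag{28}$$

*Here $f$ is any smooth real function that is bounded by 1 together with its Hessian. The implied constants depend only on $B$.*

Since $|\epsilon_B|/E_F=8e^{-2\gamma-2\eta}$, the estimates are uniform from the BCS limit to any fixed point on the BEC side. For the ideal gas at $T=0$, $P=\mu^2/4\pi$ for $\mu>0$. The formulas then reduce to the familiar $F=2NE_F/3$ and $\langle\rho^2\rangle=\rho_{TF}^2/3$.

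### B. Fixed mean atom number

Take $k^2=\max(B,4)$ and write $\xi=N^{-1/6}$. A fully polarized trial state gives $P\ge\mu^2/8\pi$ for $\mu>0$. Together with Eq. (17) and convexity, this shows that $\mu_0$ is unique, bounded, and at most $\sqrt2$. It also shows that $P'$ is bounded above and away from zero in a neighborhood of $\mu_0$, with bounds depending only on $B$.

For $\mu\le2$, call a state nearly optimal at $\mu$ if $\mathcal G\le-NR(\mu)+O(\xi^2N)$. By Eq. (24), equilibrium states are nearly optimal. We claim that every nearly optimal state satisfies

$$\int f\,\big[n-P'(\mu-V)\big]=O(\xi N),\qquad\int Vn=NR(\mu)+O(\xi N), \tag{29}$$

where $f$ stands for $f(\mathbf r/\rho_{TF})$.

To see this, use it as a trial state in the trap $V+sf$, with $s=\pm\xi$. Adding $\xi$ to both the trap and $\mu$ keeps the trap nonnegative. Equation (24) gives

$$\mathcal G+s\int fn\ge-\int P(\mu-V-sf)-O(\xi^2N).$$

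By convexity,

$$|P(\nu-sf)-P(\nu)+sfP'(\nu)|\le\xi\left[P'(\nu+\xi)-P'(\nu-\xi)\right].$$

With $\nu=\mu-V$, the right side integrates to $4\pi N\xi[P(\mu+\xi)-P(\mu-\xi)]=O(\xi^2N)$. The two signs of $s$ give the first part of Eq. (29). The second part follows in the same way from the trap $(1+s)V$, whose LDA grand potential is $-NR(\mu)/(1+s)$.

Taking $f=1$ shows that the mean atom number is $4\pi NP(\mu)+O(\xi N)$. Put $\mu_\pm=\mu_0\pm C_1\xi$, with $C_1$ large enough depending on $B$. The atom number then exceeds $(1+\xi)N$ at $\mu_+$ and is below $(1-\xi)N$ at $\mu_-$. Since the equilibrium atom number is monotonic in $\mu$, the exact chemical potential lies between $\mu_-$ and $\mu_+$.

A state that is nearly optimal at $\mu=\mu_0+O(\xi)$ is also nearly optimal at $\mu_0$. Indeed, changing $\mu$ to $\mu_0$ adds $(\mu-\mu_0)N+O(\xi^2N)$ to $\mathcal G$, while $R(\mu)=R(\mu_0)+\mu-\mu_0+O(\xi^2)$. Equations (26)–(28) now follow from Eqs. (24) and (29) at $\mu_0$.

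### C. Sharp atom number

At $T=0$ it suffices to construct one state with exactly $N/2$ atoms of each spin that is nearly optimal at $\mu_0$. Every ground state with these atom numbers is then nearly optimal too.

Take the trial states $\Gamma_\pm$ of Sec. III B at $\mu_\pm$, on a common grid. The sum of their excesses over the respective grand potentials is nonnegative and has average $O(\xi^2N)$. Some shift therefore makes both nearly optimal at their own $\mu_\pm$, with constants independent of $C_1$. As above, for large $C_1$ their atom numbers are larger than $(1+\xi)N$ and smaller than $(1-\xi)N$, and both states are nearly optimal at $\mu_0$.

We choose the cell ground states to have sharp atom numbers. By Eq. (17), each cell holds at most $q=O(L^2)=O(\xi^2N)$ atoms. By Eq. (12), cells where $V$ exceeds a constant are empty.

Switch the cells one at a time from $\Gamma_-$ to $\Gamma_+$ until the total atom number lies in $[N-2q,N-q]$. Consider this state together with the complementary one, which makes the opposite choice in every cell. At $\mu_0$, their values of $\mathcal G$ add up to $\mathcal G[\Gamma_+]+\mathcal G[\Gamma_-]$. Each value is at least $\Omega$, so both states are nearly optimal.

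Reversing all spins in suitable cells achieves $|N_\uparrow-N_\downarrow|\le q$ at no cost, and then $N_\sigma\le N/2$. We add the missing atoms, at most $2q$ of them, in separate unit discs in an empty region where $V=O(1)$. This costs $O(\xi^2N)$ and completes the proof.

### D. Measured profiles

For the equilibrium state of Sec. IV B, at distances up to order $\rho_{TF}$ from the center and for $L\le\rho_{TF}$, the parameter (20) is

$$\varepsilon^2=O\!\left(\frac1{k_FL}+\frac L{\rho_{TF}}\right).$$

Equation (21) thus justifies the LDA for images with any resolution $1/k_F\ll L\ll\rho_{TF}$.

The column density $\tilde n(y)=\int n\,dx$ measured in Ref. [2] needs no further smoothing. Fix $\eta$ and $T/E_F$, and take a rotationally invariant state. By Eq. (27), the distribution of $\rho/\rho_{TF}$ converges weakly to the LDA distribution, which has no weight at the origin. A ring of radius $\rho>0$ has the normalized column density $1/(\pi\sqrt{\rho^2-y^2})$, and this depends continuously on $\rho$ in $L^1(dy)$. It follows that

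$$\frac1N\int|\tilde n(y)-\tilde n_{\rm LDA}(y)|\,dy\to0\qquad(N\to\infty).$$

## V. Contact parameter

As in Ref. [2], we define Tan's contact at $T=0$ by the adiabatic relation [20]. In our units it reads $\mathcal I=\pi\,dE/d\ln a_{2D}$, where $E$ is the ground-state energy with $N/2$ atoms of each spin.

A dilation of Eq. (4) gives $E(a_{2D},\omega)=\lambda^2E(\lambda a_{2D},\omega/\lambda^2)$. The Hellmann-Feynman theorem gives $\omega\,\partial E/\partial\omega=2\int Vn$. Together they yield the known virial relation [20],

$$\mathcal I=2\pi\left(2\int Vn-E\right). \tag{30}$$

At a level crossing, this holds for each one-sided derivative with the corresponding ground state. Inserting Eqs. (26) and (28), we find

$$\frac{\mathcal I}{Nk_F^2}=2\pi\left[3R(\mu_0)-\mu_0\right]+O(N^{-1/6}). \tag{31}$$

For the uniform gas, the same dilation gives the contact density $-\pi\,\partial P/\partial\ln a_{2D}=2\pi(2P-\mu P')$. Its integral over the trap is

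$$8\pi^2N\int_{-\infty}^{\mu_0}(2P-\nu P')\,d\nu=2\pi N\left[3R(\mu_0)-\mu_0\right].$$

The leading term of Eq. (31) is therefore exactly the trap-integrated contact of Ref. [2], evaluated with the exact equation of state.

## VI. Conclusions

We have derived the LDA for the 2D zero-range Fermi gas from the many-body Hamiltonian, without an expansion in the coupling. The surface energy neglected in Ref. [2] is bounded by Eqs. (13) and (18). With the exact equation of state as input, the zero-temperature density distribution, cloud size and contact of that work are asymptotically exact. The local result (21) also covers positive temperature, unequal spin populations and anharmonic traps.

The results have limits. We have not evaluated the constants, so the bounds give no numerical error bar for a cloud of a few thousand atoms. We do not claim that the exponents are optimal, and the estimates in Fermi units are not uniform as $\eta\to-\infty$. The model is also strictly two-dimensional. Extending the proof to occupied transverse modes would require a replacement for Eq. (7), whose derivation uses the logarithmic smallness of $rh(r)$ at short distances.

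## References

[1] K. Martiyanov, V. Makhalov, and A. Turlapov, Phys. Rev. Lett. **105**, 030404 (2010); J. Levinsen and M. M. Parish, arXiv:1408.2737.

[2] A. A. Orel, P. Dyke, M. Delehaye, C. J. Vale, and H. Hu, arXiv:1109.6417.

[3] G. Bertaina and S. Giorgini, Phys. Rev. Lett. **106**, 110403 (2011).

[4] H. Shi, S. Chiesa, and S. Zhang, Phys. Rev. A **92**, 033603 (2015).

[5] V. Makhalov, K. Martiyanov, and A. Turlapov, Phys. Rev. Lett. **112**, 045301 (2014); K. Fenech *et al.*, *ibid.* **116**, 045302 (2016); I. Boettcher *et al.*, *ibid.* **116**, 045303 (2016).

[6] C. Marchioro and E. Presutti, Commun. Math. Phys. **29**, 265 (1973).

[7] M. Lewin, E. H. Lieb, and R. Seiringer, Pure Appl. Anal. **2**, 35 (2020).

[8] N. Mietzsch, arXiv:2004.12746.

[9] S. Fournais, M. Lewin, and J. P. Solovej, Calc. Var. Partial Differ. Equ. **57**, 105 (2018); T. Gamet, arXiv:2510.21268.

[10] T. Gamet, arXiv:2602.21640.

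[11] G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994); see also M. Griesemer and M. Hofacker, arXiv:2103.06834.

[12] Y. Goto, arXiv:2612.22150.

[13] S. Albeverio, R. Høegh-Krohn, and L. Streit, J. Math. Phys. **18**, 907 (1977).

[14] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[15] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).

[16] J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[17] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[18] E. H. Lieb and B. Simon, Adv. Math. **23**, 22 (1977).

[19] G. Alberti, R. Choksi, and F. Otto, J. Amer. Math. Soc. **22**, 569 (2009); S. Armstrong and S. Serfaty, Ann. Probab. **49**, 46 (2021).

[20] S. Tan, Ann. Phys. (N.Y.) **323**, 2971 (2008); **323**, 2987 (2008); F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).
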